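\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TS}{L^{p-1}_{sp}(\R^n)}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\title{Resolutivity of measurable data and the failure of Brelot's theorem\\ for nonlinear integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Perron method for equations of fractional $p$-Laplace type with measurable coefficients, for all $s\in(0,1)$ and $p>1$. If the complement of the domain satisfies a measure density condition, we prove that every datum in the tail space which is bounded on one side is resolutive. No continuity or Sobolev regularity is required. We then show that neither hypothesis can be dropped. In a ball there are non-resolutive data in the tail space, as conjectured by Korvenp\"a\"a, Kuusi and Palatucci. For every $p\ne2$ there is a bounded open set with a three-valued Borel datum that is not resolutive for the fractional $p$-Laplacian.
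\end{abstract}

\tableofcontents

\section{Introduction}

The Perron method assigns an upper and a lower solution of the Dirichlet problem to arbitrary boundary data. The data are called \emph{resolutive} when the two agree. For the Laplace equation, Brelot \cite{Bre} proved that all bounded Borel functions are resolutive in every bounded open set. His proof rests on linearity. For the $p$-Laplace equation, continuous data are resolutive, and so are bounded semicontinuous data in regular domains \cite[Chapter 9]{HKM}. To our knowledge the case of bounded Borel data is open.

This paper concerns the same question for the nonlocal equation
\begin{equation}\label{eq}
\mathcal Lu(x)={\rm P.V.}\int_{\R^n}\Phi\big(u(x)-u(y)\big)K(x,y)\dd y=0,\qquad \Phi(t):=|t|^{p-2}t.
\end{equation}
Here $n\ge1$, $s\in(0,1)$, $p>1$, and $K$ is a symmetric measurable kernel with
\begin{equation}\label{kernel}
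\Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}
The choice $K=|x-y|^{-n-sp}$ gives the fractional $p$-Laplacian. Long-range interactions are measured by
\[
\Tail(u;z,r):=\Big(r^{sp}\int_{\R^n\setminus B_r(z)}|u(y)|^{p-1}|y-z|^{-n-sp}\dd y\Big)^{\frac1{p-1}},
\]
and the tail space $\TS$ consists of the $u\in L^{p-1}_{\rm loc}(\R^n)$ with $\Tail(u;0,1)<\infty$.

The Perron method for \eqref{eq} was introduced by Korvenp\"a\"a, Kuusi and Palatucci \cite{KKP}. Their Theorem~2 states that each of the two Perron solutions of a datum in $\TS$ is either $(s,p)$-harmonic or identically $\pm\infty$. It does not say when the two coincide. Lindgren and Lindqvist \cite{LL} proved resolutivity of continuous data for the fractional $p$-Laplacian. The most general results known to us are due to Bj\"orn, Bj\"orn and Kim \cite{BBK}. In any bounded open set, they treat continuous Sobolev data, bounded measurable data that are continuous at every boundary point, and perturbations of these on sets of capacity zero. Thus all these results need continuity at the boundary, up to such perturbations.

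More is known for the linear operator $(-\Delta)^s$. A theory of Brelot type is available \cite{BH}, and the boundary has harmonic measure zero when the complement is thick enough \cite{Bog,Wu}.

\subsection{Dirichlet boundary value problems}

From now on $\Omega$ is a nonempty bounded open set and $\Omega^c:=\R^n\setminus\Omega$. Superharmonic means $(s,p)$-superharmonic in the sense of \cite{KKP}; see Section~\ref{s:prel}.

\begin{definition}[\bf Perron solutions]
Let $g\in\TS$ be defined everywhere, with values in $[-\infty,\infty]$. Let $\mathcal U^0_g$ be the class of functions $u$ that are superharmonic and bounded from below in $\Omega$ and satisfy $u\ge g$ a.e.\ in $\Omega^c$. We single out three subclasses, in which $\xi$ ranges over $\partial\Omega$:
\begin{itemize}
\item[(i)] $u\in\mathcal U_g$ if $u=g$ a.e.\ in $\Omega^c$ and $\liminf_{\Omega\ni y\to\xi}u(y)\ge\esslimsup_{\Omega^c\ni y\to\xi}g(y)$;
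\item[(ii)] $u\in\mathcal U^*_g$ if $u\ge g$ and $u>-\infty$ everywhere in $\Omega^c$, and $\liminf_{\Omega\ni y\to\xi}u(y)\ge g(\xi)$;
\item[(iii)] $u\in\mathcal U^\infty_g$ if $u=g$ a.e.\ in $\Omega^c$ and $\lim_{\Omega\ni y\to\xi}u(y)=+\infty$.
\end{itemize}
The lower classes are $\mathcal V^0_g:=-\mathcal U^0_{-g}$, and so on. Pointwise in $\Omega$ we set
\[
\overline H_g:=\inf\mathcal U_g,\qquad \underline H_g:=\sup\mathcal V_g,\qquad
\overline Pg:=\inf\mathcal U^*_g,\qquad \underline Pg:=\sup\mathcal V^*_g .
\]
\end{definition}

The solutions $\overline H_g,\underline H_g$ are those of \cite{KKP}, and $\overline Pg,\underline Pg$ are those of \cite{LL,BBK}. As in \cite{KKP}, we say that $\Omega^c$ satisfies the \emph{measure density condition} if there are $r_0,\delta_0>0$ such that
\begin{equation}\label{dens}
|B_r(\xi)\setminus\Omega|\ge\delta_0|B_r(\xi)|\qquad\text{for all }\xi\in\partial\Omega,\ 0<r<r_0 .
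\end{equation}
This holds for Lipschitz domains and, more generally, for sets with exterior corkscrews.

\begin{theorem}[\bf Resolutivity]\label{t:main}
Assume \eqref{dens}, and let $g\in\TS$ be essentially bounded from below in $\Omega^c$. Then, in $\Omega$,
\[
\underline H_g=\overline H_g=\underline Pg=\overline Pg=\sup\mathcal V_g^0=\inf\mathcal U^0_g=:H_g .
\]
We have $H_g=\lim_{k\to\infty}H_{\min\{g,k\}}$. This function, extended by $g$, is either harmonic in $\Omega$ or identically $+\infty$ there. If $g$ is bounded, it is the only bounded harmonic function in $\Omega$ that equals $g$ a.e.\ in $\Omega^c$. The symmetric statement holds if $g$ is bounded from above.
\end{theorem}

In particular, every bounded measurable function is resolutive. Moreover, the Perron solutions do not change if $g$ is modified arbitrarily on a set of Lebesgue measure zero, for instance on the whole boundary of a Lipschitz domain.

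\subsection{Non-resolutive data}

One would like to remove both hypotheses from Theorem~\ref{t:main}. The next two theorems show that neither can be removed. The first confirms, for all exponents and kernels, a conjecture made for the fractional Laplacian in \cite[Example 2]{KKP}.

\begin{theorem}\label{t:unb}
Let $\Omega=B_1(0)$. There is $g\in\TS$ such that $\mathcal U^0_g=\mathcal V^0_g=\emptyset$. Hence $\overline H_g=\overline Pg\equiv+\infty$ and $\underline H_g=\underline Pg\equiv-\infty$ in $\Omega$.
\end{theorem}

In a general open set the boundary may have null parts that influence the solution. The class $\mathcal U_g$ cannot prescribe values there, so the relevant solutions are $\overline Pg$ and $\underline Pg$. For these, the analogue of Brelot's theorem is false whenever the equation is nonlinear.

\begin{theorem}[\bf Failure of Brelot's theorem]\label{t:brelot}
Let $n\ge1$, $s\in(0,1)$ and $p\ne2$. Let $K$ be continuous off the diagonal, for example $K=|x-y|^{-n-sp}$. There are a compact null set $F\subset B_1(0)$ and a Borel function $g\colon\R^n\to\{-1,0,1\}$, vanishing outside $F$, such that for $\Omega=B_1(0)\setminus F$
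\[
\overline Pg-\underline Pg\ge\frac1{2\,(1+2^{1/(p-1)})}
\]
on a subset of $\Omega$ of positive measure.
\end{theorem}

\subsection{Conclusion}

The difficulty in Theorem~\ref{t:main} is that solutions with rough data need have neither boundary values nor finite energy. We therefore compare two solutions without any condition on $\partial\Omega$. The tool is a scale-invariant lower bound for the gap between two ordered solutions (Lemma~\ref{l:gap}).

The qualitative form of this bound is the strong comparison principle. For the fractional $p$-Laplacian, that principle was proved under extra assumptions in \cite{Jar,BRS}. Li and Wang \cite{LW} recently proved it in the full range of exponents, also using test functions built from the difference of the solutions. We need a uniform bound, valid for measurable kernels, and we prove it in full.

Theorem~\ref{t:brelot} uses the fact that nonlinear harmonic measure on a tree is not subadditive on null sets. This is due to Kaufman, Llorente and Wu \cite{KLW}; see \cite{LMW} for the half-plane, building on work of Wolff. Lemma~\ref{l:three} is a finite version of their phenomenon. We turn it into a non-resolutive function on the tree. We then realize the tree in $\R^n$ by clouds of small obstacles, in the spirit of \cite{CM}.

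We do not characterize the open sets for which the conclusion of Theorem~\ref{t:main} holds, and we make no claim about the local $p$-Laplacian.

Section~\ref{s:prel} lists the known results that we use. Section~\ref{s:comp} contains the comparison principles. Theorem~\ref{t:main} is proved in Section~\ref{s:perron}, and Theorems~\ref{t:unb} and~\ref{t:brelot} in Section~\ref{s:ex}.

\section{Preliminaries}\label{s:prel}

Write $\Delta u:=u(x)-u(y)$ and
\[
\mathcal E_K(u,\varphi):=\int_{\R^n}\int_{\R^n}\Phi(\Delta u)\,\Delta\varphi\,K\dd x\dd y .
\]
A function $u\in W^{s,p}_{\rm loc}(\Omega)\cap\TS$ is a \emph{weak supersolution} in $\Omega$ if $\mathcal E_K(u,\varphi)\ge0$ for all nonnegative $\varphi\in C_0^\infty(\Omega)$. By density, nonnegative $W^{s,p}$-functions with compact support in $\Omega$ are also admissible. Weak subsolutions and weak solutions are defined as usual.

A function $u\colon\R^n\to[-\infty,\infty]$ is \emph{superharmonic} in $\Omega$ \cite[Definition 1]{KKP} if the following hold.
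\begin{itemize}
\item $u<+\infty$ a.e., and $u_-\in\TS$.
\item $u>-\infty$ in $\Omega$, and $u$ is lower semicontinuous in $\Omega$.
\item Let $D\Subset\Omega$ be open, and let $v\in C(\overline D)$ be a weak solution in $D$ with $v_+\in L^\infty(\R^n)$. If $u\ge v$ on $\partial D$ and a.e.\ in $D^c$, then $u\ge v$ in $D$.
\end{itemize}
We call $u$ \emph{subharmonic} if $-u$ is superharmonic, and \emph{harmonic} if it is both. These classes are stable under adding constants and multiplying by positive numbers.

\subsection{Algebraic inequalities}

With $c=c(p)$, for real numbers $a>b$ we have
\begin{equation}\label{alg1}
c^{-1}(|a|+|b|)^{p-2}(a-b)\le\Phi(a)-\Phi(b)\le c\,(|a|+|b|)^{p-2}(a-b).
\end{equation}
For $p\le2$ this gives $\Phi(a)-\Phi(b)\le c\,(a-b)^{p-1}$. Setting $q:=\min\{1,p-1\}$, we get for all $p$
\begin{equation}\label{alg2}
\Phi(a)-\Phi(a-\tau)\le c\,\tau^q(1+|a|^{p-1}),\qquad 0<\tau\le1 .
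\end{equation}

\subsection{Known results on superharmonic functions}

Unless stated otherwise, the numbers below refer to \cite{KKP}.

\begin{itemize}
\item[(P1)] (Theorems 1 and 12, Corollary 7.) If $u$ is superharmonic in $\Omega$, then $u\in\TS$ and $u(x)=\essliminf_{y\to x}u(y)$ for all $x\in\Omega$. If $u$ is also locally bounded, it is a weak supersolution. Conversely, a lower semicontinuous weak supersolution with this pointwise property is superharmonic. The harmonic functions are the continuous weak solutions. The minimum of two superharmonic functions is superharmonic.

\item[(P2)] (Theorem 16.) Let $u$ be subharmonic and $v$ superharmonic in $\Omega$, with $u\le v$ a.e.\ in $\Omega^c$. Suppose that $\limsup u\le\liminf v$ at each point of $\partial\Omega$, the limits being taken from $\Omega$ and the two sides not being the same infinity. Then $u\le v$ in $\Omega$.

\item[(P3)] (Corollary 2.) Let $u$ be a weak subsolution and $v$ a weak supersolution in $\Omega$, and let $D\Subset\Omega$. If $u\le v$ a.e.\ in $D^c$, then $u\le v$ a.e.

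\item[(P4)] (Theorem 18, Lemma 16.) Let $u$ be superharmonic in $\Omega$, and let $D\Subset\Omega$ be open and satisfy \eqref{dens}. The \emph{Poisson modification} $u^D$ is superharmonic in $\Omega$, harmonic in $D$, equal to $u$ in $D^c$, and satisfies $u^D\le u$. If $D\Subset D'\Subset\Omega$ are two such sets, then $u^{D'}\le u^D$.

\item[(P5)] (Corollary 5, Theorem 15.) A pointwise limit of harmonic functions lying between two fixed elements of $\TS$ is harmonic. An increasing limit of harmonic functions is harmonic or identically $+\infty$ in $\Omega$.

\item[(P6)] (Theorem 5, from \cite{DKP16}.) There are $\alpha\in(0,1)$ and $c$, depending only on $n,p,s,\Lambda$, such that for $u$ harmonic in $B_2(0)$ and $|x|<1$,
\[
|u(x)-u(0)|\le c\,|x|^\alpha\Big(\sup_{B_2(0)}|u|+\Tail(u;0,1)\Big).
\]

\item[(P7)] If $u$ is superharmonic and nonnegative in $B_{4r}(z)$, then
\[
\Tail(u;z,r)\le c\inf_{B_r(z)}u+c\Tail(u_-;z,r).
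\]
To see this, apply Lemma 1 of \cite{KKP} to $\min\{u,k\}$. Bound its right-hand side by Theorem 6 and Lemma 11 there, with integrability exponent $p-1$, and let $k\to\infty$. Together with the Harnack inequality \cite[Theorem 1.1]{DKP14}, this gives
\begin{equation}\label{harnack}
\sup_{B_{2r}(z)}u+\Tail(u;z,r)\le c\,u(z)
\end{equation}
if $u$ is harmonic in $B_{8r}(z)$ and $u\ge0$ a.e.\ in $\R^n$. Here $c=c(n,p,s,\Lambda)$.
\end{itemize}

We shall often change a function outside the set where it is superharmonic.

\begin{lemma}\label{l:change}
Let $u$ be superharmonic and locally bounded in an open set $U$. Let $\tilde u\in\TS$ agree with $u$ in $U$, and suppose that
\[
\int_{U^c}\big[\Phi(u(x)-\tilde u(y))-\Phi(u(x)-u(y))\big]K(x,y)\dd y\ge0\qquad\text{for a.e. }x\in U .
\]
Then $\tilde u$ is superharmonic in $U$. In particular, this is so if $\tilde u\le u$.
\end{lemma}

\begin{proof}
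For $\varphi\in C_0^\infty(U)$, the difference $\mathcal E_K(\tilde u,\varphi)-\mathcal E_K(u,\varphi)$ is twice the integral of $\varphi$ against the displayed function of $x$. Now apply (P1).
\end{proof}

\section{Comparison principles}\label{s:comp}

\subsection{The gap between two ordered solutions}

\begin{lemma}\label{l:gap}
Let $N\ge1$. Let $u$ and $v$ be harmonic in $B_{2r}=B_{2r}(x_0)$, with $u\le v$ a.e.\ in $\R^n$. Assume that
\[
\sup_{B_{2r}}(|u|+|v|)+\Tail(|u|+|v|;x_0,r)\le N,\qquad
\big|\{v-u\ge1/N\}\cap(B_{Nr}\setminus B_r)\big|\ge r^n/N .
\]
Then $v(x_0)-u(x_0)\ge c_*$, where $c_*=c_*(n,p,s,\Lambda,N)>0$.
\end{lemma}

\begin{proof}
The class \eqref{kernel} is invariant under translation and scaling, so we take $x_0=0$ and $r=1$. Constants in this proof depend only on $n,p,s,\Lambda,N$, unless a further dependence is indicated. Fix an integer $m>n/(\alpha q)$, with $\alpha$ as in (P6). For $0<\tau<1/(2N)$ put
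\[
w:=u-v\le0,\qquad f:=(w+\tau)_+\le\tau,\qquad J:=\Phi(\Delta u)-\Phi(\Delta v),\qquad T:=|\Delta u|+|\Delta v| .
\]
We claim that, for small $\tau$,
\begin{equation}\label{decay}
\int_{B_\varrho}f\dd x\le c\,\tau^q\int_{B_R}f\dd x\qquad\text{whenever }\ \tfrac12\le\varrho<R=\varrho+\tfrac1{2m}\le1 .
\end{equation}
Take $\varphi\in C_0^\infty(B_{(\varrho+R)/2})$ with $0\le\varphi\le1$, $\varphi=1$ in $B_\varrho$ and $|\nabla\varphi|\le c$. By assumption,
\begin{equation}\label{far}
\int_{B_R^c}(1+T^{p-1})K(x,y)\dd y\le c\qquad\text{for }x\in\operatorname{supp}\varphi .
\end{equation}

\smallskip
\emph{Step 1. Long-range interactions.} By the tail bound and Chebyshev's inequality, there is a set $E\subset B_N\setminus B_1$ with $|E|\ge1/(2N)$ on which $w\le-1/N$ and $|u|+|v|\le c$.

Let $x\in\operatorname{supp}\varphi$ with $f(x)>0$. For a.e.\ $y$ we have $\Delta u-\Delta v=\Delta w\ge-\tau$, so $J\ge-c\,\tau^q(1+T^{p-1})$ by \eqref{alg2}. For $y\in E$ we have $\Delta w\ge1/(2N)$, so $J\ge1/c$ by \eqref{alg1}. Using \eqref{far}, we obtain for small $\tau$
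\begin{equation}\label{absorb}
\int_{B_R^c}J(x,y)K(x,y)\dd y\ge\frac1c-c\,\tau^q\ge c_1>0 .
\end{equation}

\smallskip
\emph{Step 2. Testing the difference of the equations.} On $B_R\times B_R$ define
\[
{\rm d}\nu:=\big(2\chi_{\{\Delta f>0\}}+\chi_{\{\Delta f=0\}}\big)K\dd x\dd y .
\]
A symmetric integrand has the same integral against $\nu$ as against $K\dd x\dd y$. The following hold $\nu$-a.e.
\begin{itemize}
\item $f(x)\ge f(y)$.
\item If $\Delta f>0$, then $\Delta w\ge\Delta f$ and $J>0$.
\item If $f(y)>0$, then $\Delta w=\Delta f$, and so $0\le J\le c\,(\Delta f)^q\le c\,f(x)^q$.
\end{itemize}
Set
\[
Z:=\int J\,\Delta f\,\varphi(x)^p\dd\nu\ge0,\qquad Y:=\int_{B_R}f^{1+q}\dd x,\qquad
I:=\int J\,f(y)\,\varphi(x)^{p-1}|\Delta\varphi|\dd\nu .
\]
Since $\varphi$ is Lipschitz,
\begin{equation}\label{cut}
|\Delta(\varphi^p)|\le c\,\varphi(x)^{p-1}|\Delta\varphi|+c\,|\Delta\varphi|^p,\qquad
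\int f(x)^{1+q}|\Delta\varphi|^p\dd\nu\le c\,Y .
\end{equation}
Test both equations with $f\varphi^p$ and subtract. We have $\Delta(f\varphi^p)=\varphi(x)^p\Delta f+f(y)\Delta(\varphi^p)$. Therefore \eqref{absorb} and \eqref{cut} give
\begin{equation}\label{test1}
2c_1\int f\varphi^p\dd x+Z\le c\,I+c\,Y .
\end{equation}
We next show that
\begin{equation}\label{I}
I\le\eps Z+c_\eps Y\qquad\text{for every }\eps>0 .
\end{equation}
Inserting \eqref{I} in \eqref{test1} proves \eqref{decay}, because $Y\le\tau^q\int_{B_R}f\dd x$.

\smallskip
\emph{Step 3. The case $p\le2$.} Where $f(y)>0$ we have $J^{p/(p-1)}\le c\,J\Delta f$. By Young's inequality,
\[
Jf(y)\varphi(x)^{p-1}|\Delta\varphi|\le\eps J\,\Delta f\,\varphi(x)^p+c_\eps f(x)^p|\Delta\varphi|^p .
\]
Since $1+q=p$, \eqref{I} follows from \eqref{cut}.

\smallskip
\emph{Step 4. The case $p>2$.} Now $q=1$. Where $f(y)>0$ we have $J^2\le c\,T^{p-2}J\Delta f$ by \eqref{alg1}. Two applications of Young's inequality give
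\begin{equation}\label{I2}
I\le\eps Z+c_\eps\int T^{p-2}f(x)^2\varphi(x)^{p-2}|\Delta\varphi|^2\dd\nu\le\eps Z+\eps X+c_\eps Y,
\end{equation}
where $X:=\int T^pf(x)^2\varphi(x)^p\dd\nu<\infty$.

To estimate $X$, test the equation for $u$ with $u\Psi$, where $\Psi:=f^2\varphi^p$. This is admissible because all factors are bounded and belong to $W^{s,p}(B_1)$. We have
\[
\Delta(u\Psi)=\Psi(x)\Delta u+u(y)\Delta\Psi,\qquad
|\Delta\Psi|\le2f(x)\,\Delta f\,\varphi(x)^p+f(x)^2|\Delta(\varphi^p)| .
\]
By \eqref{far}, the interactions with $B_R^c$ contribute at most $cY$. Hence, by \eqref{cut},
\[
\int|\Delta u|^p\Psi(x)\dd\nu\le c\int|\Delta u|^{p-1}\Big(f(x)\,\Delta f\,\varphi(x)^p+f(x)^2\varphi(x)^{p-1}|\Delta\varphi|\Big)\dd\nu+c\,Y .
\]
By Young's inequality, the integral on the right, together with its constant, is at most
\[
\frac12\int|\Delta u|^p\Psi(x)\dd\nu+c\int|\Delta u|^{p-2}(\Delta f)^2\varphi(x)^p\dd\nu+c\,Y .
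\]
Moreover, $|\Delta u|^{p-2}(\Delta f)^2\le T^{p-2}\Delta w\,\Delta f\le c\,J\Delta f$ by \eqref{alg1}. Thus $\int|\Delta u|^p\Psi(x)\dd\nu\le c\,(Z+Y)$. The same argument applies to $v$, so $X\le c\,(Z+Y)$. With \eqref{I2}, this proves \eqref{I}.

\smallskip
\emph{Step 5. Conclusion.} Applying \eqref{decay} $m$ times gives $\int_{B_{1/2}}f\dd x\le c\,\tau^{1+mq}$. Suppose that $w(0)\ge-\tau/2$. By (P6), $f\ge\tau/4$ in a ball of radius $\tau^{1/\alpha}/c$ centered at $0$. Hence $\tau^{1+n/\alpha}\le c\,\tau^{1+mq}$. Since $mq>n/\alpha$, this is false for a sufficiently small $\tau=\tau(n,p,s,\Lambda,N)$. For that $\tau$ we have $w(0)<-\tau/2$.
\end{proof}

The following consequence extends \cite[Theorems 1.1 and 1.3]{LW} to measurable kernels and to discontinuous functions. It is not needed later.

\begin{corollary}[\bf Strong comparison principle]
Let $u$ be subharmonic and $v$ superharmonic in $\Omega$, with $u\le v$ in $\Omega$ and a.e.\ in $\Omega^c$. Then either $u=v$ a.e.\ in $\R^n$, or $u<v$ everywhere in $\Omega$.
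\end{corollary}

\begin{proof}
Suppose that $|\{u<v\}|>0$, and let $x_0\in\Omega$. Choose $B=B_{4r}(x_0)\Subset\Omega$ so small that $|\{u<v\}\setminus B|>0$. The functions $\tilde u:=-(-u)^B$ and $\tilde v:=v^B$ are harmonic in $B$. By (P4) and (P2), $u\le\tilde u\le\tilde v\le v$ in $B$. For large $N$, Lemma~\ref{l:gap} applies to $\tilde u$ and $\tilde v$, and gives $\tilde u(x_0)<\tilde v(x_0)$.
\end{proof}

\subsection{Comparison without boundary values}

\begin{theorem}\label{t:comp}
Assume \eqref{dens}. Let $u$ and $v$ be harmonic in $\Omega$ and essentially bounded from below in $\R^n$. If $u\le v$ a.e.\ in $\Omega^c$ and $\sup_\Omega(u-v)<\infty$, then $u\le v$ in $\Omega$.
\end{theorem}

\begin{proof}
After adding a constant to both functions, we have $u,v\ge0$. Let $C_0:=\sup_\Omega(u-v)_+$, fix $\eps\in(0,1)$, and suppose that
\[
M:=\sup_\Omega\big(u-(1+\eps)v\big)>0 .
\]
Note that $M\le C_0$. The harmonic function $\tilde v:=(1+\eps)v+M$ satisfies $\tilde v\ge u$ a.e.\ in $\R^n$, and $\tilde v-u\ge M$ a.e.\ in $\Omega^c$.

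Let $x_0\in\Omega$ be any point with $u(x_0)>(1+\eps)v(x_0)$. Then $v(x_0)\le C_0/\eps$ and $u(x_0)\le C_0+C_0/\eps$. Put $r:=\dist(x_0,\partial\Omega)/8$. By \eqref{harnack}, the suprema of $u$ and $\tilde v$ on $B_{2r}(x_0)$, and their tails at radius $r$, are bounded independently of $x_0$. By \eqref{dens} and the boundedness of $\Omega$, we have $|B_{16r}(x_0)\setminus\Omega|\ge r^n/c$, with $c$ independent of $x_0$.

Thus Lemma~\ref{l:gap} applies to $u$ and $\tilde v$ with $N$ independent of $x_0$. It gives $u(x_0)-(1+\eps)v(x_0)\le M-c_*$. Taking the supremum over $x_0$, we get $M\le M-c_*$, a contradiction. So $u\le(1+\eps)v$ in $\Omega$, and we let $\eps\to0$.
\end{proof}

\section{The Perron method}\label{s:perron}

\subsection{Poisson modifications along an exhaustion}

Fix open sets $\Omega_1\Subset\Omega_2\Subset\cdots$ with union $\Omega$, each satisfying \eqref{dens}. Interiors of finite unions of dyadic cubes will do.

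\begin{lemma}\label{l:exh}
Let $w\le z$ in $\R^n$, where $w$ is subharmonic and $z$ is superharmonic in $\Omega$. Then $w\le z^{\Omega_j}\le z$. The functions $z^{\Omega_j}$ decrease, locally uniformly in $\Omega$, to a harmonic function which equals $z$ in $\Omega^c$.
\end{lemma}

\begin{proof}
Monotonicity follows from (P4). Since $z^{\Omega_j}$ is lower semicontinuous in $\Omega$ and equals $z$ on $\partial\Omega_j$, (P2) in $\Omega_j$ gives $w\le z^{\Omega_j}$. By (P5) the limit is harmonic in every $\Omega_j$, hence in $\Omega$. Dini's theorem gives the locally uniform convergence.
\end{proof}

\begin{lemma}\label{l:layer}
Assume \eqref{dens}, and let $h$ be harmonic in $\Omega$ and bounded from below in $\R^n$. Then the functions $h_j:=(h+2\chi_\Omega)^{\Omega_j}$ are superharmonic in $\Omega$, harmonic in $\Omega_j$, and satisfy
\[
h\le h_j\le h+2,\qquad h_j=h+2\ \text{ in }\Omega\setminus\Omega_j,\qquad h_j=h\ \text{ in }\Omega^c .
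\]
Moreover, $h_j\to h$ locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:change} applied to $h+2$, the function $h+2\chi_\Omega$ is superharmonic. By Lemma~\ref{l:exh}, the $h_j$ converge to a harmonic function between $h$ and $h+2$ that equals $h$ in $\Omega^c$. By Theorem~\ref{t:comp}, this limit is $h$.
\end{proof}

We now construct an upper function that blows up at the boundary, like a Khas'minskii potential. A linear argument would sum a series. Here we paste the functions $h_j$ together instead.

\begin{lemma}\label{l:blow}
Let $\Omega$ and $h$ be as in Lemma~\ref{l:layer}, and let $x_0\in\Omega$ and $\eps\in(0,1)$. There is $v\in\mathcal U^\infty_h$, locally bounded in $\Omega$, with $v(x_0)\le h(x_0)+2\eps$.
\end{lemma}

\begin{proof}
We may assume $h\ge0$.

\smallskip
\emph{Step 1. Choice of indices.} We choose $j_0<i_0<j_1<i_1<\cdots$ inductively, and write
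\[
U_k:=\Omega_{j_k+1},\qquad V_k:=h_{j_k}+k+\eps .
\]
Choose $j_0$ with $x_0\in\Omega_{j_0}$ and $h_{j_0}(x_0)\le h(x_0)+\eps$.

Suppose that $j_k$ has been chosen. Since $V_k$ is bounded in $U_k$, there are positive constants $c_k,C_k$ such that, for $x\in U_k$,
\begin{gather}
\int_{\Omega^c}\big[\Phi(V_k(x)-h(y))-\Phi(V_k(x)-h(y)-\eps)\big]K(x,y)\dd y\ge c_k,\label{gain}\\
\big(1+V_k(x)^{p-1}\big)K(x,y)\le C_k\qquad\text{for }y\notin\Omega_{j_k+2}.\label{loss}
\end{gather}
For \eqref{gain}, integrate over a bounded subset of $\Omega^c$ of positive measure on which $h$ is bounded. Since $h\in L^{p-1}(\Omega)$, we can choose $i_k\ge j_k+2$ with
\begin{equation}\label{small}
\int_{\Omega\setminus\Omega_{i_k}}(h+k+5)^{p-1}\dd y\le2^{-k-1}\min_{l\le k}\frac{c_l}{C_l}.
\end{equation}
Finally, choose $j_{k+1}>i_k$ with $h_{j_{k+1}}\le h+1$ in $\Omega_{i_k}$. Then
\begin{equation}\label{order}
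h+k\le V_k\le h+k+3\ \text{ in }\Omega,\qquad V_{k+1}\le V_k\ \text{ in }\Omega_{i_k}\setminus\Omega_{j_k}.
\end{equation}

\smallskip
\emph{Step 2. Definition of $v$.} Let $v:=h$ in $\Omega^c$, and
\[
v(x):=\min\{V_k(x):\ k\ge0,\ x\in U_k\}\qquad\text{for }x\in\Omega .
\]
Then $v(x_0)\le h(x_0)+2\eps$. Also $v\ge k+1$ in $\Omega\setminus U_k$, so $v\to+\infty$ at $\partial\Omega$.

We have $v\le V_k$ in $\Omega_{i_k}$. In $U_k$ this holds by definition, and in $\Omega_{i_k}\setminus U_k$ we have $v\le V_{k+1}\le V_k$. Hence $1+v\le h+l+5$ in $\Omega_{i_{l+1}}$ for every $l$. Summing \eqref{small} over the indices $l\ge k$ gives
\begin{equation}\label{rho}
\int_{\Omega\setminus\Omega_{i_k}}(1+v)^{p-1}\dd y\le c_k/C_k .
\end{equation}
In particular, $v\in\TS$.

\smallskip
\emph{Step 3. The function $v$ is superharmonic.} Let $W_k:=V_k$ in $\Omega_{i_k}$ and $W_k:=v$ elsewhere. Then $v\le W_k$ in $\R^n$. We apply Lemma~\ref{l:change} in $U_k$, with $u=V_k$ and $\tilde u=W_k$. By \eqref{gain}, the set $\Omega^c$ contributes at least $c_k$ to the integral in that lemma. By \eqref{loss} and \eqref{rho}, the set $\Omega\setminus\Omega_{i_k}$ contributes at least $-c_k$. So $W_k$ is superharmonic in $U_k$.

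Given $x\in\Omega$, let $k$ be the first index with $x\in U_k$. Take a ball $B\subset U_k$ centered at $x$, disjoint from $\Omega_{j_{k-1}}$ if $k\ge1$. Then $B$ does not meet $U_l$ for $l\le k-2$. By \eqref{order}, $V_k\le V_{k-1}$ in $B\cap U_{k-1}$, and $V_k\le V_l$ for $l\ge k+3$. Thus
\[
v=\min\{W_k,W_{k+1},W_{k+2}\}\quad\text{in }B,
\]
and $v$ lies below this minimum in all of $\R^n$. By Lemma~\ref{l:change}, $v$ is superharmonic in $B$.

A partition of unity now shows that the locally bounded function $v$ is a weak supersolution in $\Omega$. By (P1), it is superharmonic in $\Omega$.
\end{proof}

\subsection{Perron solutions}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\mathcal U_g^\infty\subset\mathcal U_g\subset\mathcal U^0_g$ and $\mathcal U_g^*\subset\mathcal U^0_g$. Each element of $\mathcal U_g^\infty$ belongs to $\mathcal U^*_g$ after being redefined as $+\infty$ on a null subset of $\Omega^c$. The same relations hold for the lower classes. It is therefore enough to show that
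\begin{equation}\label{four}
\sup\mathcal V_g^\infty=\sup\mathcal V^0_g=\inf\mathcal U_g^0=\inf\mathcal U_g^\infty
\end{equation}
and to identify this function. These four classes ignore changes of $g$ on null sets, so we may assume that $-M\le g<\infty$ in $\Omega^c$, with $M\ge0$.

For $k\ge1$ let $g_k:=\min\{g,k\}$. The function $k\chi_\Omega+g_k\chi_{\Omega^c}$ is superharmonic by Lemma~\ref{l:change}. Lemma~\ref{l:exh}, with $w=-M$, gives a bounded harmonic function $h^k\ge-M$ equal to $g_k$ in $\Omega^c$. By Theorem~\ref{t:comp}, $h^k$ is the only bounded harmonic function with these exterior values, and $h^k\le h^{k+1}$. By (P5), $h:=\lim h^k$ is harmonic or identically $+\infty$ in $\Omega$. It equals $g$ in $\Omega^c$.

First, $\inf\mathcal U^\infty_g\le h$. This is trivial if $h\equiv+\infty$ in $\Omega$, and follows from Lemma~\ref{l:blow} otherwise.

Second, $h\le\sup\mathcal V^\infty_g$. Indeed, Lemma~\ref{l:blow} applied to $-h^k$ gives $v\in\mathcal U^\infty_{-g_k}$ with $v(x_0)\le-h^k(x_0)+2\eps$. By Lemma~\ref{l:change}, we may lower its exterior values from $-g_k$ to $-g$. This gives an element of $\mathcal U^\infty_{-g}$. Hence $\sup\mathcal V^\infty_g\ge h^k$ for every $k$.

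Finally, by (P2), every element of $\mathcal V^0_g$ lies below every element of $\mathcal U_g^\infty$ in $\Omega$. Likewise, every element of $\mathcal V_g^\infty$ lies below every element of $\mathcal U^0_g$. So both $\sup\mathcal V^0_g$ and $\inf\mathcal U^0_g$ lie between $\sup\mathcal V_g^\infty$ and $\inf\mathcal U^\infty_g$. Therefore \eqref{four} holds, with common value $h$.

Applied to $g_k$ in place of $g$, the argument gives $H_{g_k}=h^k$. The remaining assertions follow.
\end{proof}

\section{Non-resolutive data}\label{s:ex}

\subsection{Data that are unbounded on both sides}

\begin{proof}[Proof of Theorem~\ref{t:unb}]
Fix a unit vector $e$. Define $\gamma\ge0$ by $\gamma(y)^{p-1}:=|y|^{-n}\log^{-2}(1/|y|)$ for $0<|y|<1/2$, and $\gamma:=0$ elsewhere. Then
\[
g(y):=\gamma(y-e)-\gamma(y+e)
\]
belongs to $\TS$.

Suppose that $u\in\mathcal U^0_g$, and choose $M\ge0$ so that $\tilde u:=u+M\ge0$ in $B_1$. Put $r_k:=10^{-k}$ and $z_k:=(1-4r_k)e$. Then $B_{4r_k}(z_k)\subset B_1$, and the balls $B_{r_k}(z_k)$ are disjoint.

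Since $\tilde u_-\le\gamma(\cdot+e)$ a.e., the quantities $\Tail(\tilde u_-;z_k,r_k)$ are bounded. On the other hand, $B_{r_k}(e)\setminus B_1$ contains a half-ball centered at $e$ and lies in $B_{5r_k}(z_k)\setminus B_{r_k}(z_k)$. Therefore
\[
\Tail(\tilde u;z_k,r_k)^{p-1}\ge\frac{r_k^{-n}}c\int_{B_{r_k}(0)}\gamma^{p-1}\dd y\ge\frac{r_k^{-n}}{c\,k}.
\]
By (P7), $\tilde u^{p-1}\ge r_k^{-n}/(c\,k)$ in $B_{r_k}(z_k)$ for large $k$. Summing over $k$ gives $\int_{B_1}\tilde u^{p-1}\dd x=\infty$, which contradicts (P1). So $\mathcal U^0_g=\emptyset$. The same argument at $-e$ shows that $\mathcal U^0_{-g}=\emptyset$.
\end{proof}

\subsection{A non-resolutive function on the ternary tree}

For $a\in\R^3$, let $\mu(a)$ be the unique zero of $t\mapsto\sum_{i=1}^3\Phi(t-a_i)$. The function $\mu$ is symmetric and nondecreasing in each variable. It satisfies $\mu(\lambda a+b(1,1,1))=\lambda\mu(a)+b$ for all $\lambda,b\in\R$. For the rest of the paper $p\ne2$, so that
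\[
\vartheta:=\mu(1,0,0)=\frac1{1+2^{1/(p-1)}}\ne\frac13 .
\]
We use finite words $\alpha,\beta$ in the letters $1,2,3$, and write $|\alpha|$ for the length of $\alpha$. For a function $\psi$ on words of length $m$, define $\mu_1:=\mu$ and
\[
\mu_m(\psi):=\mu\big(\mu_{m-1}(\psi(1\,\cdot)),\,\mu_{m-1}(\psi(2\,\cdot)),\,\mu_{m-1}(\psi(3\,\cdot))\big).
\]
Then $\mu_m$ is also monotone and commutes with affine maps of the values.

\begin{lemma}\label{l:three}
For each $\eps\in(0,1/2)$ there are $m$ and a partition of $\{1,2,3\}^m$ into nonempty sets $E_1,E_2,E_3$ with $\mu_m(\chi_{E_i})\le\eps$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sign of $1/3-\vartheta$, and define $\xi_i\in\R^3$ by $\xi_i(j):=\sigma(\delta_{ij}-1/3)$. Then $\xi_1+\xi_2+\xi_3=0$ and $\mu(\xi_i)=-|\vartheta-1/3|$. For small $\lambda>0$ we have $e^{\lambda\xi_i}\le1+\lambda\xi_i+\lambda^2$, and so
\[
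\mu(e^{\lambda\xi_i})\le1-\lambda|\vartheta-1/3|+\lambda^2=:\rho<1 .
\]
Put $X_i(\beta):=\sum_{k=1}^m\xi_i(\beta_k)$. Since $X_1+X_2+X_3=0$, there is a first index $i$ with $X_i(\beta)\ge0$, and we assign $\beta$ to $E_i$. Then $\chi_{E_i}\le e^{\lambda X_i}$. By homogeneity,
\[
\mu_m(\chi_{E_i})\le\mu(e^{\lambda\xi_i})^m\le\rho^m\le\eps
\]
for large $m$. If one of the sets were empty, the values of $\mu_m$ on the indicators of the other two would add up to $1$. This is impossible since $\eps<1/2$.
\end{proof}

Let $\Sigma:=\{1,2,3\}^{\mathbb N}$ with the product topology, and let $f\colon\Sigma\to[-1,1]$. We call a real function $V\ge-1$ on finite words an \emph{upper function for $f$} if it has the following two properties.
\begin{itemize}
\item[(T1)] $V(\alpha)\ge\mu(V(\alpha1),V(\alpha2),V(\alpha3))$ for all $\alpha$.
\item[(T2)] Let $C\subset\Sigma$ be closed, let $f\ge t$ on $C$, and let $\delta>0$. Then there is $m$ such that $V(\beta)\ge t-\delta$ whenever $|\beta|\ge m$ and the first $m$ letters of $\beta$ begin some sequence in $C$.
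\end{itemize}
We call $W$ a \emph{lower function for $f$} if $-W$ is an upper function for $-f$.

Iterating (T1) gives $V(\alpha)\ge\mu_m(V(\alpha\,\cdot))$. Combining this with (T2), we see that
\begin{equation}\label{cyl}
V(\alpha)\ge t\qquad\text{if $f\ge t$ on all sequences beginning with $\alpha$.}
\end{equation}
The reverse inequalities hold for lower functions.

\begin{lemma}\label{l:tree}
There is a Borel function $f\colon\Sigma\to\{-1,0,1\}$ such that $V(\emptyset)\ge-\vartheta/10$ for every upper function $V$, and $W(\emptyset)\le-8\vartheta/10$ for every lower function $W$.
\end{lemma}

\begin{proof}
Choose $\eps_k>0$ with $\sum_{k\ge1}\eps_k=\vartheta/10$. Let $E^k_1,E^k_2,E^k_3$ be the partition given by Lemma~\ref{l:three} for $\eps_k$. Let $\mathcal A_0:=\{\emptyset\}$ and $\mathcal A_k:=\{\alpha\beta:\alpha\in\mathcal A_{k-1},\ \beta\in E^k_1\}$. For $\alpha\in\mathcal A_{k-1}$, set
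\[
f:=\begin{cases}
-1&\text{on sequences beginning with }\alpha\beta,\text{ where }\beta\in E^k_2,\\
j-2&\text{on sequences beginning with }\alpha\beta j,\text{ where }\beta\in E^k_3,\ j\in\{1,2,3\}.
\end{cases}
\]
The remaining sequences are those that begin with a word of $\mathcal A_k$ for every $k$. They form a closed set $C$, and we set $f:=0$ on $C$. Every word in $\mathcal A_k$ begins some sequence in $C$. Below, $\alpha\in\mathcal A_{k-1}$ and $\beta$ ranges over $E^k_1\cup E^k_2\cup E^k_3$.

\smallskip
\emph{Upper functions.} Let $v_k:=\min\{0,\min_{\mathcal A_k}V\}$. For $\beta\in E^k_3$, \eqref{cyl} and (T1) give $V(\alpha\beta)\ge\mu(-1,0,1)=0$. Since $V\ge-1$, it follows that
\[
V(\alpha\beta)\ge v_k-\chi_{E^k_2}(\beta)\qquad\text{for all }\beta .
\]
Hence $v_{k-1}\ge v_k-\eps_k$. By (T2) for $C$, we have $v_k\to0$. Thus $V(\emptyset)\ge v_0\ge-\vartheta/10$.

\smallskip
\emph{Lower functions.} Let $w_k:=\max\{-\vartheta,\max_{\mathcal A_k}W\}$. We have $W\le1$ everywhere, and $W(\alpha\beta)\le-1$ for $\beta\in E^k_2$. So
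\[
W(\alpha\beta)\le w_k+2\chi_{E^k_3}(\beta)\qquad\text{for all }\beta,
\]
and $w_{k-1}\le w_k+2\eps_k$.

Let $\delta>0$. By (T2) for $C$, if $k$ is large then $W\le\delta$ on all words that extend a word of $\mathcal A_{k-1}$. For $\beta\in E^k_3$ we then have $W(\alpha\beta1)\le-1$, $W(\alpha\beta2)\le0$ and $W(\alpha\beta3)\le\delta$. Hence $W(\alpha\beta)\le\mu(-1,0,\delta)\le-\vartheta+\delta$. Therefore
\[
W(\alpha\beta)\le-\vartheta+\delta+2\chi_{E^k_1}(\beta)\qquad\text{for all }\beta,
\]
and $w_{k-1}\le-\vartheta+\delta+2\eps_k$. So $w_k\to-\vartheta$, and $W(\emptyset)\le w_0\le-\vartheta+2\vartheta/10$.
\end{proof}

\subsection{Realization of the tree in $\R^n$}

In this subsection $K$ is continuous off the diagonal. An \emph{elementary set} is a nonempty finite union of closed, bounded, nondegenerate boxes with sides parallel to the axes. We write $A^\circ$ for the interior of $A$. The next lemma realizes one vertex of the tree.

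\begin{lemma}\label{l:vertex}
Let $A$ be an elementary set, $\eps\in(0,1)$ and $0<\eta<|A|$. There are
\begin{itemize}
\item pairwise disjoint elementary sets $A_1,A_2,A_3\subset A^\circ$ of total measure at most $|A|/4$,
\item a compact set $A'\subset A^\circ\setminus\bigcup_iA_i$ with $|A\setminus A'|\le\eta$, and
\item a number $\eta'>0$,
\end{itemize}
with the following property. Let $v\colon\R^n\to[-1,1]$ be superharmonic in $A^\circ\setminus\bigcup_iA_i$, and let $a\in[-1,1]^3$. If $|A_i\cap\{v<a_i\}|\le\eta'$ for $i=1,2,3$, then $v\ge\mu(a)-\eps$ on $A'$.
\end{lemma}

\begin{proof}
By compactness, there is $c_0>0$ such that
\begin{equation}\label{c0}
\frac13\sum_{i=1}^3\Phi\big(\mu(a)-\eps/2-a_i\big)\le-c_0\qquad\text{for all }a\in[-1,1]^3 .
\end{equation}
Put $\gamma:=\min\{1,6^{1-p}c_0/2\}$.

\smallskip
\emph{Step 1. A cloud of small cubes.} Choose a finite union $Q\subset A^\circ$ of closed cubes of one grid, with $|A\setminus Q|\le\eta/4$. Choose $\zeta\in C_0^\infty(A^\circ)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q$. Define $\theta\in(0,1)$ by $\theta^n|A|=\eta/4$.

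Subdivide $Q$ into cubes of side $\ell$, and let $S$ be the union of the concentric closed cubes of side $\theta\ell$. Then $|S|\le\eta/4$. Set
\[
G:=A^\circ\setminus S,\qquad \kappa(x):=\int_SK(x,y)\dd y .
\]
For $x\in Q\setminus S$ we have $\kappa(x)\ge\theta^n\ell^{-sp}/c$, with $c=c(n,p,s,\Lambda)$.

Let $K':=\gamma K$ if $x\in S$ or $y\in S$, and $K':=K$ otherwise. This kernel satisfies \eqref{kernel} with constant $\Lambda/\gamma$. Let $\omega$ minimize $\iint|\Delta\omega|^pK'$ among the functions with $\omega-1\in W^{s,p}(\R^n)$ and $\omega=1-\zeta$ in $G^c$. It exists by the direct method, and $0\le\omega\le1$ by truncation. It is a weak solution in $G$ for $K'$, and we take the representative that is continuous in $G$. It equals $0$ on $S$ and $1$ outside $A^\circ$. By minimality,
\[
\gamma\int_{Q\setminus S}\omega^p\kappa\dd x\le\iint|\Delta\omega|^pK'\dd x\dd y\le\iint|\Delta\zeta|^pK\dd x\dd y .
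\]
The right-hand side does not depend on $\ell$. We may therefore fix $\ell$ so small that $\omega<\eps/8$ on $Q\setminus S$, except on a set of measure at most $\eta/4$. Then we choose a compact set $A'\subset G\cap\{\omega<\eps/8\}$ with $|A\setminus A'|\le\eta$.

\smallskip
\emph{Step 2. A barrier.} The set $G^c$ is a finite union of closed nondegenerate boxes, some of them unbounded. So $G$ satisfies \eqref{dens}. Apply Lemma~\ref{l:layer} in $G$, with kernel $K'$ and $h=\omega$. We obtain an open set $D$ with $A'\subset D\Subset G$, and a function $\omega_*$ that is a weak supersolution in $G$ for $K'$ and is continuous in $D$. It satisfies
\[
0\le\omega_*\le3,\qquad \omega_*=0\ \text{ on }S,\qquad \omega_*\ge1\ \text{ outside }S\cup D,\qquad \omega_*<\eps/4\ \text{ on }A' .
\]
Fix an open set $D'$ with $D\Subset D'\Subset G$.

\smallskip
\emph{Step 3. Mixing three sets in the cloud.} Let $\sigma:=2^{-p-4}c_0$. Divide $S$ into small cubes. In each of them, select three boxes of equal volume that fill almost all of the cube, with all the selected boxes pairwise disjoint. Let $A_i$ be the union of the $i$-th boxes. The kernel $K$ is positive and uniformly continuous on $\overline{D'}\times S$. If the cubes and the gaps are small enough, we therefore have
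\[
\Big|\int_{A_i}K(x,y)\dd y-\frac{\kappa(x)}3\Big|\le\sigma\kappa(x)\qquad\text{for }x\in D',\ i=1,2,3 .
\]
Choose $\eta'>0$ so that $\int_EK(x,y)\dd y\le\sigma\kappa(x)$ whenever $x\in D'$, $E\subset S$ and $|E|\le\eta'$.

\smallskip
\emph{Step 4. Comparison.} Let $v$ and $a$ be as in the statement, and put $t:=\mu(a)-\eps/2$. We may assume that $t\ge-1$, since otherwise there is nothing to prove. Then $|\Phi(t-v)|$ and $|\Phi(t-a_i)|$ are at most $2^{p-1}$. By \eqref{c0} and Step~3,
\begin{equation}\label{mix}
\int_S\Phi(t-v(y))K(x,y)\dd y\le\big(-c_0+3\cdot2^{p+1}\sigma\big)\kappa(x)\le-\frac{c_0}2\kappa(x)\qquad\text{for }x\in D' .
\end{equation}
The function $b:=t-2\omega_*$ is a weak subsolution in $G$ for $K'$. It satisfies $t-6\le b\le t$, and $b=t$ on $S$. Let $\tilde b:=v$ on $S$ and $\tilde b:=b$ elsewhere. For nonnegative $\varphi\in C_0^\infty(D')$,
\[
\mathcal E_K(\tilde b,\varphi)-\mathcal E_{K'}(b,\varphi)
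=2\int\varphi(x)\Big[\int_S\Phi(b(x)-v(y))K(x,y)\dd y+\gamma\,\Phi(t-b(x))\,\kappa(x)\Big]\dd x .
\]
By \eqref{mix}, the bracket is at most $(-c_0/2+6^{p-1}\gamma)\kappa(x)\le0$. Thus $\tilde b$ is a weak subsolution in $D'$ for $K$.

On $S$ we have $\tilde b=v$, and outside $S\cup D$ we have $\tilde b\le t-2\le-1\le v$. By (P3), $b\le v$ a.e.\ in $D$. By (P1) and the continuity of $b$, this holds everywhere in $D$. Hence $v\ge t-\eps/2=\mu(a)-\eps$ on $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:brelot}]
\emph{Step 1. The set and the datum.} Choose $\delta_k>0$ with $\sum_{k\ge0}\delta_k=\vartheta/10$. Let $A_\emptyset\subset B_1(0)$ be a closed cube, and let $\eta_\emptyset:=|A_\emptyset|/2$. Given $A_\alpha$ and $\eta_\alpha$, apply Lemma~\ref{l:vertex} with $\eps=\delta_{|\alpha|}$ and $\eta=\eta_\alpha$. This produces $A_{\alpha1},A_{\alpha2},A_{\alpha3}$, $A'_\alpha$ and $\eta'_\alpha$. We continue with $\eta_{\alpha i}:=\min\{\eta'_\alpha,|A_{\alpha i}|/2\}$. Every $A'_\alpha$ has positive measure. Define
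\[
F:=\bigcap_{m\ge0}\ \bigcup_{|\alpha|=m}A_\alpha,\qquad \Omega:=B_1(0)\setminus F .
\]
The set $F$ is compact and has measure zero, so $F\subset\partial\Omega$. Sets $A_\alpha$ of the same generation are disjoint. Hence $A_\alpha^\circ\setminus\bigcup_iA_{\alpha i}\subset\Omega$, and each $x\in F$ has a unique address $\pi(x)\in\Sigma$. The map $\pi\colon F\to\Sigma$ is continuous. With $f$ from Lemma~\ref{l:tree}, let $g:=f\circ\pi$ on $F$ and $g:=0$ elsewhere. This is a Borel function.

\smallskip
\emph{Step 2. Passing to the tree.} Let $v\in\mathcal U^*_g$. By (P2), $v\ge-1$. Replacing $v$ by $\min\{v,1\}\in\mathcal U^*_g$, we may also assume $v\le1$. We claim that
\[
V(\alpha):=\inf_{A'_\alpha}v+\sum_{k\ge|\alpha|}\delta_k
\]
is an upper function for $f$.

Put $a_i:=\inf_{A'_{\alpha i}}v$. Then $|A_{\alpha i}\cap\{v<a_i\}|\le|A_{\alpha i}\setminus A'_{\alpha i}|\le\eta'_\alpha$. So Lemma~\ref{l:vertex} gives $\inf_{A'_\alpha}v\ge\mu(a)-\delta_{|\alpha|}$, which is (T1).

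For (T2), let $f\ge t$ on a closed set $C\subset\Sigma$, and let $\delta>0$. By the boundary condition in $\mathcal U_g^*$, there is an open set $U\supset\pi^{-1}(C)$ with $v>t-\delta$ in $U\cap\Omega$. Let $C_m$ be the union of the sets $A_\alpha$ such that $|\alpha|=m$ and $\alpha$ begins a sequence in $C$. Since $C$ is closed, the compact sets $C_m$ decrease to $\pi^{-1}(C)$. Hence $C_m\subset U$ for some $m$. For the words $\beta$ in (T2) we then have $A'_\beta\subset C_m\cap\Omega$, so $V(\beta)\ge t-\delta$.

\smallskip
\emph{Step 3. Conclusion.} By Lemma~\ref{l:tree},
\[
\inf_{A'_\emptyset}v=V(\emptyset)-\frac\vartheta{10}\ge-\frac{2\vartheta}{10}.
\]
Thus $\overline Pg\ge-2\vartheta/10$ on $A'_\emptyset$.

Now let $w\in\mathcal V^*_g$, truncated so that $|w|\le1$. Step~2, applied to $-w$ and $-f$, shows that $W(\alpha):=\sup_{A'_\alpha}w-\sum_{k\ge|\alpha|}\delta_k$ is a lower function for $f$. By Lemma~\ref{l:tree},
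\[
\sup_{A'_\emptyset}w=W(\emptyset)+\frac\vartheta{10}\le-\frac{7\vartheta}{10}.
\]
Thus $\underline Pg\le-7\vartheta/10$ on $A'_\emptyset$. Consequently $\overline Pg-\underline Pg\ge\vartheta/2$ on $A'_\emptyset$, which has positive measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} A.~Biswas, S.~Roy, A.~Sen: Strong comparison principle and symmetry results for the fractional $p$-Laplacian. arXiv:2606.08559.

\bibitem{BBK} A.~Bj\"orn, J.~Bj\"orn, M.~Kim: Perron solutions and boundary regularity for nonlocal nonlinear Dirichlet problems. arXiv:2406.05994.

\bibitem{BH} J.~Bliedtner, W.~Hansen: \emph{Potential Theory. An Analytic and Probabilistic Approach to Balayage}. Springer, Berlin (1986).

\bibitem{Bog} K.~Bogdan: The boundary Harnack principle for the fractional Laplacian. Studia Math. 123 (1997), 43--80.

\bibitem{Bre} M.~Brelot: Familles de Perron et probl\`eme de Dirichlet. Acta Sci. Math. (Szeged) 9 (1939), 133--153.

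\bibitem{CM} D.~Cioranescu, F.~Murat: Un terme \'etrange venu d'ailleurs. In: \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar}, Vol.~II. Pitman, Boston (1982).

\bibitem{DKP14} A.~Di Castro, T.~Kuusi, G.~Palatucci: Nonlocal Harnack inequalities. J. Funct. Anal. 267 (2014), 1807--1836.

\bibitem{DKP16} A.~Di Castro, T.~Kuusi, G.~Palatucci: Local behavior of fractional $p$-minimizers. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1279--1299.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, O.~Martio: \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}. Dover, Mineola (2006).

\bibitem{Jar} S.~Jarohs: Strong comparison principle for the fractional $p$-Laplacian and applications to starshaped rings. Adv. Nonlinear Stud. 18 (2018), 691--704.

\bibitem{KLW} R.~Kaufman, J.~G.~Llorente, J.-M.~Wu: Nonlinear harmonic measures on trees. Ann. Acad. Sci. Fenn. Math. 28 (2003), 279--302.

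\bibitem{KKP} J.~Korvenp\"a\"a, T.~Kuusi, G.~Palatucci: Fractional superharmonic functions and the Perron method for nonlinear integro-differential equations. Math. Ann. 369 (2017), 1443--1489. arXiv:1605.00906.

\bibitem{LW} J.~Li, Z.~Wang: Strong comparison principles for the homogeneous fractional $p$-Laplace equation and applications. arXiv:2612.16154.

\bibitem{LL} E.~Lindgren, P.~Lindqvist: Perron's method and Wiener's theorem for a nonlocal equation. Potential Anal. 46 (2017), 705--737.

\bibitem{LMW} J.~G.~Llorente, J.~J.~Manfredi, J.-M.~Wu: $p$-harmonic measure is not additive on null sets. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 357--373.

\bibitem{Wu} J.-M.~Wu: Harmonic measures for symmetric stable processes. Studia Math. 149 (2002), 279--291.

\end{thebibliography}

\end{document}
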